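\documentclass[a4paper,11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathop{\mathbf{E}}}
\newcommand{\Prob}{\mathop{\mathbf{Pr}}}
\newcommand{\copt}{C^*_{\max}}
\newcommand{\pmax}{p_{\max}}
\newcommand{\smax}{s_{\max}}
\newcommand{\Jump}{\mathrm{Jump}}
\newcommand{\Lex}{\mathrm{Lex}}
\newcommand{\List}{\mathrm{List}}
\newcommand{\NL}{\mathrm{NL}}
\allowdisplaybreaks

\title{Sharp Smoothed Performance Guarantees\\ for Local Search and List Scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brunsch, R\"oglin, Rutten, and Vredeveld analyzed three heuristics for makespan minimization on related machines when the job sizes are random with densities at most~$\phi$. They obtained smoothed performance guarantees of $\Theta(\phi)$ for the jump algorithm and of $\Theta(\log\phi)$ for the lex-jump algorithm and for list scheduling.

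We determine the first of these guarantees exactly and the other two up to an additive constant. For jump it equals $\phi+\frac12+\sqrt{\phi+1/4}$ for every $\phi\ge1$. For list scheduling it lies between $e\ln\phi+1$ and $e\ln\phi+4$. For lex-jump, and thus for the smoothed price of anarchy, it is $e\ln\phi-\frac12\ln\ln\phi+O(1)$. We also settle their conjecture on smoothed speeds, which is true for unrestricted machines and false for restricted ones, and we match their lower bound for lex-jump on restricted related machines.
\end{abstract}

\section{Introduction}

Simple scheduling heuristics can be far from optimal on machines of different speeds. Brunsch, R\"oglin, Rutten, and Vredeveld~\cite{BRRV} showed that random noise in the job sizes makes the expected loss independent of the size of the instance, and they found its order of magnitude. In their main result, however, the leading constants of the upper and the lower bound differ by a factor of~$108$, and the analysis does not distinguish greedy schedules from Nash equilibria. In this article we ask how large the loss really is.

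An instance~$I$ consists of jobs $J=\{1,\dots,n\}$ with processing requirements, or \emph{sizes}, $p_j>0$, and machines $M=\{1,\dots,m\}$ with speeds $s_i>0$. A schedule assigns each job to a machine. The \emph{load} of a machine is the total size of its jobs divided by its speed. We want to minimize the largest load, the \emph{makespan}, and we call the machines that attain it \emph{critical}. On \emph{restricted} machines, job~$j$ may use only the machines of a given set $\mathcal M_j\subseteq M$. We consider the following algorithms.
\begin{itemize}
\item \emph{List scheduling} takes the jobs in some order and puts each on a machine whose load, with this job added, is smallest. Its possible outputs are the \emph{list schedules}.
\item The \emph{lex-jump} algorithm moves a job~$j$ to another machine~$i$ whenever the load of~$i$ plus $p_j/s_i$ is less than the load of the current machine of~$j$. The \emph{jump} algorithm does so only for jobs on critical machines. Schedules that admit no such move are \emph{lex-jump optimal} and \emph{jump optimal}, respectively.
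\end{itemize}
The lex-jump optimal schedules are the pure Nash equilibria of selfish routing on parallel links, so their performance guarantee is the pure price of anarchy.

\paragraph{Notation.}
We write $L_i$ for the load of machine~$i$, $\copt$ for the optimal makespan, $Q=\sum_jp_j$, and $S=\sum_is_i$. The largest size is~$\pmax$ and the largest speed is~$\smax$. For a class~$A$ of schedules, $\rho_A(I)$ is the largest makespan of a schedule for~$I$ in this class, divided by~$\copt$. The classes are $\Jump$, $\Lex$, $\List$, and the class $\NL\supseteq\Lex\cup\List$ of near list schedules (Definition~\ref{def:nl}). Scaling all sizes or all speeds does not change these ratios. Finally, $x_+=\max\{x,0\}$ and
\[
 G(u)=\min_{k\in\{1,2,\dots\}}k\,u^{1/k}\qquad(u>0).
\]

\paragraph{Smoothed analysis.}
Smoothed analysis is due to Spielman and Teng~\cite{ST}. We use the same input model as~\cite{BRRV}, which goes back to Beier and V\"ocking~\cite{BV}.

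\begin{definition}
Let $\phi\ge1$. In a \emph{$\phi$-smooth instance}~$\mathcal I$ the sizes are independent random variables with densities $f_j\colon[0,1]\to[0,\phi]$. The densities and all other data are arbitrary. The \emph{smoothed performance guarantee} $\Gamma_A(\phi)$ is the supremum of $\E_{I\sim\mathcal I}[\rho_A(I)]$ over all $\phi$-smooth instances with unrestricted machines.
\end{definition}

In particular, as in~\cite{BRRV}, the local optimum or the list is chosen after the sizes have been drawn.

\paragraph{Our results.}
Table~\ref{tab} compares our bounds with those of~\cite{BRRV}, of which we know no later improvement. For jump we obtain the exact value. In the average case $\phi=1$, for example, it is $(3+\sqrt5)/2$. For list scheduling our two bounds differ by at most~$2$ for every $\phi\ge1$, and both lie in $[e\ln\phi+1,\,e\ln\phi+4]$. Lex-jump has the same leading term, but it is better than list scheduling by $\frac12\ln\ln\phi+O(1)$. This difference arises because a machine holds an integral number of jobs, and to evaluate it we use the continued fraction of~$e$.

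\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|cc|c|}\hline
 & lower bound \cite{BRRV} & upper bound \cite{BRRV} & this article\\\hline
jump & $\phi-1.14$ & $5.1\phi+2.5$ & $\phi+\frac12+\sqrt{\phi+1/4}$ \ [\ref{sec:jump}]\\
list & $\frac13\lfloor\log_4\phi\rfloor$ & $18\log_2\phi+30$ & in $[1+G(\phi),\,1+G(2\phi)]$ \ [\ref{sec:ub}, \ref{sec:lb}]\\
lex-jump & $\frac13\lfloor\log_4\phi\rfloor$ & $18\log_2\phi+30$ & $e\ln\phi-\frac12\ln\ln\phi+O(1)$ \ [\ref{sec:ub}, \ref{sec:lb}]\\\hline
\end{tabular}
\caption{Smoothed performance guarantees on unrestricted related machines, with the sections that contain the proofs. The earlier bounds are quoted for $\phi\ge4$.}
\label{tab}
\end{table}

Brunsch et al.\ conjectured that near list schedules also have guarantee $\Theta(\log\phi)$ when the speeds are smoothed. The conjecture is worded for restricted machines, while the lemmas offered in its support concern unrestricted ones. We settle both readings: the guarantee is $(e+o(1))\ln\phi$ on unrestricted machines, and it is unbounded on restricted machines already for $\phi=2$.

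For lex-jump on $\phi$-smooth instances with restricted related machines, \cite{BRRV} proves the lower bound $\Omega(\log m/\log\log m)$. We show that it is tight for $8\le\phi\le m^{O(1)}$, however large the speeds are.

\paragraph{Related work.}
In the worst case, list scheduling has guarantee $\Theta(\log m)$~\cite{CS,AAFPW}. Czumaj and V\"ocking~\cite{CV} proved that the price of anarchy is $\Theta(\min\{\log m/\log\log m,\log s\})$, where $s$ is the ratio of the largest to the smallest speed. Corollary~\ref{cor:ratio} sharpens the second term. Epstein and van Stee~\cite{EvS} found the exact price of anarchy in terms of the number of distinct speeds. On restricted related machines with smallest speed~$1$ the price of anarchy is $\Theta(\log S/\log\log S)$~\cite{RRSV}, and it can be linear in~$m$~\cite{GLMM}.

Several of our tools have predecessors. Near list schedules are taken from~\cite{BRRV}, and the layered shape of the instances in Section~\ref{sec:lb} from~\cite{CV,BRRV}. Lemma~\ref{lem:volume} refines the volume argument of~\cite{CS,BRRV}; Zhang~\cite{Z} recently used a similar inequality for another scheduling game. The rounded weights in Lemma~\ref{lem:key} are a standard device in bin packing (see~\cite{FS}), and Lemma~\ref{lem:saw} adapts the classical discrepancy estimate for irrational rotations (see~\cite{KN}).

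Section~\ref{sec:unres} treats unrestricted machines and Section~\ref{sec:res} restricted machines. The appendices contain the auxiliary results that do not involve scheduling.

\section{Unrestricted Related Machines}\label{sec:unres}

In the proofs of upper bounds we fix an instance and a schedule, scale the speeds so that $\copt=1$, and denote the makespan of the schedule by~$R$. We work with the increasing function
\[
 h(x)=\max_{i\in M}s_i(x-L_i).
\]
Thus $p\ge h(x)$ holds if and only if $L_i+p/s_i\ge x$ for all machines~$i$. Since $Q\le S$, some load is at most~$1$. Hence $h(1)\ge0$, and $h(x)>0$ for $x>1$.

\begin{lemma}\label{lem:volume}
Suppose that a critical machine holds a job of size at least $h(R)$. Then, for all $x\in[1,R]$ and all nonempty $B\subseteq J$,
\[
 x\sum_{j\in B}p_j\le Q+(|B|-1)h(x)\qquad\text{and}\qquad(x-1)S\le(m-1)h(x).
\]
\end{lemma}

\begin{proof}
Let $c$ be this machine and let $O\subseteq M$. We claim that $x\sum_{i\in O}s_i\le Q+(|O|-1)h(x)$. Sum the inequalities $xs_i\le s_iL_i+h(x)$ over $i\in O$. If $c\in O$, one term $h(x)$ can be omitted, because $xs_c\le s_cL_c$. If $c\notin O$, then $\sum_{i\in O}s_iL_i\le Q-h(R)\le Q-h(x)$. This proves the claim. For the first inequality, let $O$ consist of the machines that hold a job of~$B$ in an optimal schedule. For the second, take $O=M$ and use $Q\le S$.
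\end{proof}

\subsection{Jump Optimal Schedules}\label{sec:jump}

Throughout this subsection, $a=1/\phi$ and $r=\phi+\frac12+\sqrt{\phi+1/4}$. The number~$r$ is the larger root of $(r-\phi)^2=r$, and $r>\phi+1$.

\begin{theorem}\label{thm:jump-ub}
For every $\phi\ge1$ we have $\Gamma_{\Jump}(\phi)\le r$.
\end{theorem}

\begin{proof}
In a jump optimal schedule every job on a critical machine has size at least $h(R)$. So $h(R)\le1$, and Lemma~\ref{lem:volume} gives
\begin{equation}\label{eq:jump}
 R\sum_{j\in B}p_j\le Q+|B|-1\qquad\text{for all nonempty }B\subseteq J.
\end{equation}
Call job~$j$ \emph{large} if $p_j>1/r$. Let $N$ be the number of large jobs and $Y$ their total size. Define
\[
 T_j=\begin{cases}
 1&\text{if }N=0,\\
 p_j/Y&\text{if $N\ge1$ and $j$ is not large},\\
 \bigl(1-1/N-(r-1)p_j\bigr)/Y&\text{if $j$ is large}.
 \end{cases}
\]
If $N\ge1$, then $\sum_jT_j=(Q+N-1)/Y-r\ge R-r$ by~\eqref{eq:jump}. If $N=0$, then \eqref{eq:jump} for a largest job gives $R\le n=\sum_jT_j$. Hence $\rho_{\Jump}(I)\le r+\sum_jT_j$, and it suffices to show $\E[T_j]\le0$.

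Fix the sizes of all jobs other than~$j$, and suppose that $\nu$ of these jobs are large, with total size~$y$. Then $T_j=\tau(p_j)$, where
\[
 \tau(p)=\begin{cases}1&p\le1/r,\\1-r&p>1/r\end{cases}\quad\text{if }\nu=0,
 \qquad
 \tau(p)=\begin{cases}p/y&p\le1/r,\\[2pt]\frac{\nu/(\nu+1)-(r-1)p}{y+p}&p>1/r\end{cases}\quad\text{if }\nu\ge1.
\]
In both cases $\tau$ is nonnegative on $[0,1/r]$ and nonincreasing on $(1/r,1]$, and $\tau(a)<0$. So $\tau-\tau(a)$ is nonnegative on $[0,a]$ and nonpositive on $[a,1]$. As $f_j\le\phi$, we obtain
\[
 \E[\tau(p_j)]\le\tau(a)+\phi\int_0^a(\tau(p)-\tau(a))\,dp=\phi\int_0^a\tau(p)\,dp.
\]
For $\nu=0$ the last integral equals $1-(r-1)/\phi<0$.

For $\nu\ge1$ let $X(p)=p-(rp-1)_+$. By the choice of~$r$,
\[
 \int_0^aX(p)\,dp=\frac{a^2}2\Bigl(1-\frac{(r-\phi)^2}r\Bigr)=0.
\]
For $p\le1/r$ we have $y\tau(p)=X(p)$. For $p>1/r$ we use $y/(\nu+1)\ge1/(2r)$ and get
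\[
 y\tau(p)=X(p)-\frac{pX(p)+y/(\nu+1)}{y+p}\le X(p)-\frac{D(p)}{y+p},
 \quad\text{where }D(p)=p-(r-1)p^2+\frac1{2r}.
\]
On $[0,\infty)$ the polynomial~$D$ changes sign once, from positive to negative, say at~$p_0$. Therefore $D(p)/(y+p)\ge D(p)/(y+p_0)$, and it remains to check that $\int_{1/r}^aD(p)\,dp\ge0$. Put $\beta=r/\phi$. From $r-\phi=\sqrt r$ we get $1-1/\beta=1/\sqrt r<2/3$, so $1<\beta<3$ and $1-1/r=(2\beta-1)/\beta^2$. Substituting $p=u/r$ yields
\[
 r^2\int_{1/r}^aD(p)\,dp=\int_1^\beta\Bigl(u+\frac12-\frac{2\beta-1}{\beta^2}u^2\Bigr)du
 =\frac{\beta-1}{6\beta^2}\Bigl(2+\beta\bigl(2-(\beta-2)^2\bigr)\Bigr)>0.\qedhere
\]
\end{proof}

To match this bound, we give every job a machine whose speed is about its size. We then redistribute the jobs with almost no waste so that they block all moves of the largest job.

\begin{theorem}\label{thm:jump-lb}
For every $\phi\ge1$ we have $\Gamma_{\Jump}(\phi)\ge r$.
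\end{theorem}

\begin{proof}
Fix $\lambda\in(\phi+1,r)$, so that $(\lambda-\phi)^2<\lambda$. Let $N\to\infty$ and $d=\lceil N^{2/3}\rceil$. The job classes $J_1$ and $J_2$ consist of $N_1=\lfloor N/\lambda\rfloor$ and $N_2=N-N_1$ jobs that are uniform on $[0,a]$. Another $d$ jobs are uniform on $[0,1]$. There are $N$ \emph{regular} machines with speeds $(\ell+d)a/N$ for $\ell=1,\dots,N$, there are $d$ further machines of speed~$1$, and there are $N+d$ \emph{spare} machines of speed $1/\lambda$.

With probability $1-o(1)$ the sizes are distinct, $\pmax\ge1-d^{-1/2}$, and the conclusion of Lemma~\ref{lem:order} holds for each of $J_1$, $J_2$, and $J_1\cup J_2$. Assume this. Then the $\ell$-th smallest job of $J_1\cup J_2$ fits on the $\ell$-th regular machine within time~$1$, so $\copt\le1$.

Call $(\lambda s_i-1)_+$ the \emph{demand} of machine~$i$. We claim that the machines can be given disjoint sets of jobs, none containing the largest job, whose total sizes are at least the demands. The values $\lambda s_i-1$ of the regular machines form an arithmetic progression with difference $\lambda a/N\le a/N_1$. It starts below~$0$ and ends at $a(\lambda-\phi)+o(1)>a$. For $\ell\le N_1-d-1$, we meet its $\ell$-th positive term by the $(\ell+d)$-th smallest job of~$J_1$, which has size at least $\ell a/N_1$. All later terms are at least $a-o(1)$.

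Round every positive demand that is still open, including those of the $d$ machines of speed~$1$, up to the next multiple of $a/N_2$ that is at least~$a$. The rounded demands add up to
\[
 \frac N{\lambda a}\int_a^{a(\lambda-\phi)}z\,dz+o(N)=\frac{Na}2\cdot\frac{(\lambda-\phi)^2-1}\lambda+o(N).
\]
Let $\nu=N_2-d-1$. For large~$N$ this sum is less than
\[
 \frac a{N_2}\cdot\frac{\nu(\nu+1)}2=\frac{Na}2\cdot\frac{\lambda-1}\lambda-o(N).
\]
In units of $a/N_2$, the rounded demands are thus integers that are at least~$\nu$ and have sum at most $\nu(\nu+1)/2$. After increasing one of them, we can apply Theorem~\ref{thm:mzz} and write them as sums of disjoint subsets of $\{1,\dots,\nu\}$. Replacing each number~$\ell$ by the $(\ell+d)$-th smallest job of~$J_2$ proves the claim.

Now give each machine with $s_i>1/\lambda$ an inclusion-minimal subset of its set that has total size at least $(\lambda s_i-1)\pmax$. By minimality its load is less than $\lambda\pmax$. Put every other job on a spare machine of its own. The machine of the largest job has load $\lambda\pmax$ and is the only critical one. Every machine satisfies $L_i+\pmax/s_i\ge\lambda\pmax$, so the schedule is jump optimal. Hence $\E[\rho_{\Jump}]\ge\lambda-o(1)$, and we let $\lambda$ tend to~$r$.
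\end{proof}

\subsection{Upper Bounds for List Schedules and Lex-jump Optimal Schedules}\label{sec:ub}

\begin{theorem}\label{thm:ub}
For every $\phi\ge1$, every $\phi$-smooth instance with unrestricted machines, and every $\alpha>0$,
\[
 \E[\rho_{\NL}]\le1+G(2\phi)<e\ln\phi+4\qquad\text{and}\qquad
 \Prob[\rho_{\NL}\ge\alpha]\le\bigl(6\phi\,e^{-\alpha/e}\bigr)^n.
\]
Moreover, $\Gamma_{\Lex}(\phi)\le e\ln\phi-\frac12\ln\ln\phi+O(1)$ for $\phi\ge2$.
\end{theorem}

We state the definition of~\cite{BRRV} in terms of completion times.

\begin{definition}\label{def:nl}
A schedule is a \emph{near list schedule} if each machine can process its jobs consecutively in such an order that the completion times satisfy $C_j\le L_i+p_j/s_i$ for every job~$j$ and every machine~$i$ that $j$ may use.
\end{definition}

List schedules have this property with the order of the list, and lex-jump optimal schedules have it with any order. On unrestricted machines it says that $p_j\ge h(C_j)$.

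Near list schedules are optimal if $n=1$ or $m=1$. So we fix a near list schedule for an instance with $n,m\ge2$ and define the scale-invariant quantity
\[
 \Lambda=\min\Bigl\{\frac{(n-1)\pmax}Q,\ \frac{(m-1)\smax}S\Bigr\}.
\]
The last job on a critical machine has size at least $h(R)$. Lemma~\ref{lem:volume} with $B=J$, together with $\pmax\le\smax$, therefore gives
\begin{equation}\label{eq:ends}
 h(R)\le\pmax\qquad\text{and}\qquad h(x)\ge(x-1)\frac{\pmax}\Lambda\quad\text{for }1\le x\le R.
\end{equation}
To bound~$R$, we show that $h$ grows quickly. The following lemma is the main step.

\begin{lemma}\label{lem:key}
Let $x>1$, $t\ge2$, and $x+t\le R$. Then at least one of the following holds.
\begin{itemize}
\item[(a)] $h(x+t)\ge(2t-2)\,h(x)$.
\item[(b)] Some machine~$i$ has $L_i<x$ and $s_i\ge h(x)$, and all its jobs are smaller than $h(x)$.
\end{itemize}
In both cases $h(x+t)\ge t\,h(x)$.
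\end{lemma}

\begin{proof}
Let $\theta=h(x)>0$. Give job~$j$ the \emph{weight} $\lfloor p_j/\theta\rfloor$ and machine~$i$ the \emph{capacity} $\lfloor s_i/\theta\rfloor$. An optimal schedule respects all capacities, so the total weight is at most the total capacity.

Let $w_i$ be the weight on machine~$i$ in our schedule. A job with $C_j\ge x$ has $p_j\ge\theta$ and hence $p_j<2\theta\lfloor p_j/\theta\rfloor$. On machine~$i$ these jobs have total size at least $s_i(L_i-x)$. Thus
\begin{equation}\label{eq:weight}
 s_i(L_i-x)<2\theta w_i\qquad\text{for all }i\in M,
\end{equation}
where the case $L_i<x$ is trivial. A critical machine has $L_i-x\ge2$, so its weight exceeds its capacity by~\eqref{eq:weight}. Consequently, some machine~$i$ of capacity $k\ge1$ has $w_i\le k-1$.

If $k=1$, then $w_i=0$, and (b) follows from~\eqref{eq:weight}. In this case $h(x+t)\ge s_i(x+t-L_i)\ge t\theta$. If $k\ge2$, then
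\[
 h(x+t)\ge ts_i-s_i(L_i-x)\ge\bigl(kt-2(k-1)\bigr)\theta\ge(2t-2)\theta\ge t\theta.\qedhere
\]
\end{proof}

By the inequality of arithmetic and geometric means, $G(u)$ is the smallest sum of one or more positive numbers with product~$u$. The function~$G$ is concave and strictly increasing, and
\begin{equation}\label{eq:G}
 G(u)\le u,\qquad G(uv)\le G(u)+v,\qquad e\ln u\le G(u)\le e\ln u+1\ \text{ for }u\ge1.
\end{equation}
Here the lower bound follows from $t\ge e\ln t$. For the last upper bound write $u=e^kv$ with $v\in[1,e)$ and use $v\le e\ln v+1$. Note also that $G(2\phi)\le G(\phi)+2$.

\begin{cor}\label{cor:nl}
Every near list schedule satisfies $R\le1+G(\Lambda)$.
\end{cor}

\begin{proof}
Let $k$ be the least integer with $G(\Lambda)=k\Lambda^{1/k}$. If $k\ge2$, then $\Lambda^{1/k}>2$, since otherwise two factors could be merged without increasing the sum. Suppose that $t=(R-1)/k>\Lambda^{1/k}$. Then \eqref{eq:ends} and $k-1$ applications of Lemma~\ref{lem:key} give the contradiction
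\[
 \pmax\ge h(1+kt)\ge t^{k-1}h(1+t)\ge t^k\pmax/\Lambda>\pmax.\qedhere
\]
\end{proof}

For lex-jump optimal schedules, case~(b) yields a little more. The machine holds more than $L_i$ jobs, and now \emph{each} of them has size at least $h(L_i)$. The gain depends on
\[
 \omega(x)=\lfloor x\rfloor+1-x\in(0,1].
\]
The next lemma, which is proved in Appendix~\ref{app:saw}, says that $\omega$ averages to~$\frac12$ along every sequence whose steps are close to~$e$.

\begin{lemma}\label{lem:saw}
There is a constant $C_0$ such that for all $1\le y_0<\dots<y_N$, with $t_i=y_{i+1}-y_i$,
\[
 \Bigl|\sum_{i<N}\frac{\omega(y_i)}{y_i}-\frac1{2e}\ln\frac{y_N}{y_0}\Bigr|\le C_0\Bigl(1+\sum_{i<N}|t_i-e|\,y_i^{-2/3}\Bigr).
\]
\end{lemma}

Let $\Phi(x)=x^{1/(2e)}e^{x/e}$. This function is increasing and convex on $[1,\infty)$, and
\begin{equation}\label{eq:Phi}
 \Phi^{-1}(u)=e\ln u-\tfrac12\ln\ln u+O(1)\qquad\text{for }u\ge2.
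\end{equation}

\begin{lemma}\label{lem:lex}
Every lex-jump optimal schedule satisfies $\Phi(R)=O(1+\Lambda)$.
\end{lemma}

\begin{proof}
We may assume $R\ge8$. We claim that for every $y\in[8,R]$ there is a $y'>4$ with
\begin{equation}\label{eq:step}
 e\le y-y'\le e+\frac e{y'}\qquad\text{and}\qquad h(y)\ge(y-y')\Bigl(1+\frac{\omega(y')}{y'}\Bigr)h(y').
\end{equation}
Apply Lemma~\ref{lem:key} with $x=y-e>5$ and $t=e$. In case~(a) we can take $y'=x$, because $2e-2>\frac65e$. In case~(b) we have $h(y)\ge s_i(y-L_i)$. If $L_i\le x-e/x$, this is at least $e(1+1/x)h(x)$, and again we take $y'=x$. Otherwise we take $y'=L_i>4$. All jobs on machine~$i$ are smaller than~$s_i$, so there are at least $\lfloor y'\rfloor+1=y'+\omega(y')$ of them. By lex-jump optimality each has size at least $h(y')$. Hence $s_iy'\ge(y'+\omega(y'))h(y')$, which proves~\eqref{eq:step}.

Starting from~$R$ and iterating, we obtain $y_0<\dots<y_N=R$ with $4<y_0<8$. The steps $t_i=y_{i+1}-y_i$ satisfy $0\le t_i-e\le e/y_i$, so $\ln t_i=t_i/e-O(y_i^{-2})$. Moreover $\sum_iy_i^{-5/3}=O(1)$. By \eqref{eq:ends}, \eqref{eq:step}, and Lemma~\ref{lem:saw},
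\[
 \ln\Lambda\ge\ln\frac{h(R)}{h(y_0)}\ge\sum_{i<N}\Bigl(\frac{t_i}e+\frac{\omega(y_i)}{y_i}-O(y_i^{-2})\Bigr)\ge\frac Re+\frac{\ln R}{2e}-O(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
We have $\Lambda\le(n-1)/Q$, and $\phi Q$ stochastically dominates the sum~$U$ of $n$ independent variables that are uniform on $[0,1]$. The inequality $\tanh(t/2)\le t/2$ is equivalent to $(1-e^{-t})/t\le(1+t/2)^{-1}$ for $t>0$. Hence
\[
 \E\Bigl[\frac1U\Bigr]=\int_0^\infty\E[e^{-tU}]\,dt=\int_0^\infty\Bigl(\frac{1-e^{-t}}t\Bigr)^ndt\le\frac2{n-1},
\]
and so $\E[\Lambda]\le2\phi$. By Jensen's inequality, Corollary~\ref{cor:nl} gives $\E[\rho_{\NL}]\le1+G(2\phi)$, and Lemma~\ref{lem:lex} gives $\Phi(\E[\rho_{\Lex}])=O(\phi)$. The bounds on the expectations now follow from \eqref{eq:G} and~\eqref{eq:Phi}.

The tail bound is trivial for $\alpha<2$. If $\rho_{\NL}\ge\alpha\ge2$, then $\Lambda\ge u:=e^{(\alpha-2)/e}$ by Corollary~\ref{cor:nl} and~\eqref{eq:G}. This has probability at most
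\[
 \Prob[U\le n\phi/u]\le\frac{(n\phi/u)^n}{n!}\le\Bigl(\frac{e\phi}u\Bigr)^n\le\bigl(6\phi\,e^{-\alpha/e}\bigr)^n.\qedhere
\]
\end{proof}

\subsection{Lower Bounds for List Schedules and Lex-jump Optimal Schedules}\label{sec:lb}

Both bounds on the expectation in Theorem~\ref{thm:ub} are tight up to an additive constant. Since they differ, we need two constructions.

\begin{theorem}\label{thm:list-lb}
For every $\phi\ge1$ we have $\Gamma_{\List}(\phi)\ge1+G(\phi)\ge e\ln\phi+1$.
\end{theorem}

We first plan a run of list scheduling with exact sizes. Then we draw so many random jobs that every planned job has a close substitute among them.

Let $a=1/\phi$, $\gamma\in(0,1/8)$, and $q=1+\gamma$. Let $K\ge0$ be the least integer with $aq^{K+2}>1$. Put $v_k=aq^k$ for $0\le k\le K$, and put $x_0=0$ and $x_k=G(q^k)$ for $1\le k\le K$. For $1\le k\le K$, machine class~$M_k$ consists of $m_k$ machines of speed~$v_k$. Class~$M_0$ has one machine of speed $\ell a/N$ for each integer $\ell\in[\gamma N,N]$. All speeds are at most~$1$. The numbers $m_k$ and~$N$ will be chosen later. Define
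\[
 H(c)=\sqrt q\,\max_{0\le\ell\le K}v_\ell(c-x_\ell)\qquad(c\ge0).
\]
Let $k\ge1$. On $[0,x_k]$ only the terms with $\ell<k$ matter. So the slope of~$H$ is at most $\sqrt q\,v_{k-1}<v_k$ on this interval, and $ac\le H(c)<v_kc$ for $0<c\le x_k$. By~\eqref{eq:G} we have $x_k-x_\ell\le v_k/v_\ell$, whence $H(x_k)\le qv_k$.

Starting from~$x_k$, the iteration $c\mapsto c-H(c)/v_k$ stays positive and tends to~$0$. Let $b_k$ be its first value below $\min\{a,\gamma\}$, and let $P_k$ be the set of all earlier values. The plan for a machine of~$M_k$ is a \emph{first job} of size $(1+b_k)v_k$, followed by one job of size $H(c)$ for each $c\in P_k$ in increasing order. The job for~$c$ raises the load to $1+c$. The final load is $1+x_k$, and all these sizes lie in $(0,qv_k]$. The plan for a machine of~$M_0$ is just a first job whose size equals its speed.

The \emph{planned list} begins with all first jobs, in order of nonincreasing speed of their machines. Then there is one \emph{round} for each $c\in\bigcup_kP_k$, in increasing order, which consists of all jobs planned for~$c$. The list ends with a job of size~$1$.

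\begin{lemma}\label{lem:plan}
There is a $\theta>0$, depending only on $\phi$ and~$\gamma$, with the following property. If each size in the planned list is changed by at most~$\theta$, then list scheduling produces a makespan of at least $1+G(\phi)-\gamma$.
\end{lemma}

\begin{proof}
We first check that the plan is followed when the sizes are exact. Among the empty machines a job always prefers a fastest one. There, a first job for $M_k$ with $k\ge1$ finishes at time $1+b_k$, whereas on a nonempty machine it would finish no earlier than $1+a$. For a first job for~$M_0$ these two times are $1$ and $1+\gamma a$. So all first jobs are placed as planned.

In round~$c$, call a machine \emph{waiting} if its next planned job is the one for~$c$. A job of this round would finish at time $1+c$ on every waiting machine, and we claim that it would finish strictly later on every other machine. A machine of~$M_\ell$ whose plan is complete offers at least $1+x_\ell+H(c)/v_\ell>1+c$, by the definition of~$H$. A machine of~$M_k$ whose next job is the one for some $c'>c$ offers $1+c'-(H(c')-H(c))/v_k>1+c$, by the bound on the slope. Thus each waiting machine receives exactly one job of the round. By~\eqref{eq:G}, the last job of the list finishes no earlier than $\min_\ell(1+x_\ell+\phi/q^\ell)\ge1+G(\phi)$.

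The preference among empty machines does not depend on the size of the job, and the choice among waiting machines is irrelevant. All other comparisons above hold with a positive margin that is independent of the~$m_k$ and of~$N$. The number of jobs per machine is also bounded independently of them, and all speeds are at least~$\gamma a$. So for small~$\theta$ these comparisons remain valid, and no completion time changes by more than~$\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:list-lb}]
Let $u_0=a$, $u_k=qv_k$ for $1\le k\le K$, and $u_{K+1}=1$. Job class~$J_k$ consists of $n_k$ jobs that are uniform on $[0,u_k]$. As $a\le u_k\le1$, the instance is $\phi$-smooth.

We choose the cardinalities from the top down. Take $n_{K+1}$ so large that, with probability at least $1-\gamma/(K+1)$, some job of $J_{K+1}$ has size at least $1-\theta$. For $k=K,\dots,1$ put $m_k=n_{k+1}$. Then take $n_k$ so large that, with the same probability, $J_k$ contains distinct jobs whose sizes are within~$\theta$ of those planned for~$M_k$. Finally let $n_0=N\to\infty$. By Lemma~\ref{lem:order}, with probability $1-o(1)$ the $\ell$-th smallest job of~$J_0$ has size $\ell a/N+o(1)$, uniformly in~$\ell$.

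Suppose that all these events occur. Then we can form a list as in Lemma~\ref{lem:plan}, and appending the unused jobs does not decrease the makespan.

It remains to bound~$\copt$. For $1\le k\le K$ put one job of $J_{k+1}$ on each machine of~$M_k$, and put one job of~$J_1$ on each of the $n_1$ fastest machines of~$M_0$. This creates loads of at most $q^2+o(1)$. If $\ell-n_1\ge\gamma N$, put the $\ell$-th smallest job of~$J_0$ on the machine of speed $(\ell-n_1)a/N$, which gets load $1+o(1)$. At most $\gamma N+n_1$ jobs remain, each of size at most $\gamma a+o(1)$. We add them to distinct machines of~$M_0$ with speed at least $a/2$. Hence $\copt\le q^2+2\gamma+o(1)$, and
\[
 \Gamma_{\List}(\phi)\ge(1-\gamma)\,\frac{1+G(\phi)-\gamma}{(1+\gamma)^2+2\gamma}.
\]
The theorem follows for $\gamma\to0$.
\end{proof}

\begin{theorem}\label{thm:lex-lb}
For $\phi\ge2$ we have $\Gamma_{\Lex}(\phi)\ge e\ln\phi-\frac12\ln\ln\phi-O(1)$. There are $\phi$-smooth instances for which $\rho_{\Lex}(I)$ satisfies this bound in every realization.
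\end{theorem}

We use a new sequence of machine classes, with closely spaced loads. Each machine holds just enough jobs for their size to be below its speed. For $k\ge0$ let
\[
 z_0=1,\qquad z_{k+1}=z_k+\frac1{6z_k^2},\qquad x_k=z_k-\frac1{z_k},\qquad\nu_k=\lfloor z_k\rfloor+1.
\]
Then $z_k\to\infty$. Define nominal sizes and speeds by $\pi_0=0$, $v_0=V$, and
\begin{equation}\label{eq:rec}
 \pi_k=\max_{\ell<k}\,v_\ell\,(z_k-z_\ell)\Bigl(1+\frac2{z_\ell^2}\Bigr),\qquad v_k=\frac{\nu_k\pi_k}{x_k}\qquad(k\ge1).
\end{equation}
The sequence $\pi_k$ is increasing, $\pi_1=V/2$, and $v_k\ge\pi_k$. Moreover, $\pi_k\ge2\pi_\ell$ if $z_k\ge z_\ell+2$. Hence $\pi_k=\Omega(V2^{z_k/3})$, and we fix the constant~$V$ so that $\pi_k\ge100z_k^5$ for all $k\ge1$.

Given $K\ge1$, class~$M_k$ consists of $m_k$ machines for $0\le k\le K$, where $m_K=1$ and $m_\ell=\sum_{k>\ell}\nu_km_k$ for $\ell<K$. For $1\le k\le K$, job class~$J_k$ consists of $\nu_km_k$ jobs. The schedule~$\sigma$ puts $\nu_k$ jobs of~$J_k$ on each machine of~$M_k$ and leaves $M_0$ empty.

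\begin{lemma}\label{lem:eq}
Suppose that all sizes in~$J_k$ lie in $[\pi_k,\pi_k+1]$ and all speeds in~$M_k$ lie in $[v_k-1,v_k]$. Then $\sigma$ is lex-jump optimal, its makespan is at least~$x_K$, and $\copt\le1$.
\end{lemma}

\begin{proof}
Every machine of~$M_k$ has load at least~$x_k$. For $k\ge1$ its load is at most
\[
 x_k\frac{1+1/\pi_k}{1-1/v_k}\le x_k\Bigl(1+\frac3{\pi_k}\Bigr)<x_k+\frac1{6z_k^4}.
\]
A job of~$J_k$ that moves to a machine of~$M_\ell$ finishes no earlier than $x_\ell+\pi_k/v_\ell$. For $\ell>k$ this is at least $x_k+1/(6z_k^2)$. For $\ell=k$ it equals $x_k(1+1/\nu_k)\ge x_k(1+3/\pi_k)$. For $\ell<k$ we have $x_k-x_\ell\le(z_k-z_\ell)(1+z_\ell^{-2})$, so by~\eqref{eq:rec} it is at least $x_k+(z_k-z_\ell)z_\ell^{-2}\ge x_k+1/(6z_k^4)$. Thus no move is improving.

For $0\le k<K$ let $v=\max_{\ell\le k}v_\ell\ge100z_k^5$. We have $\pi_k\le v_kx_k/z_k\le(1-z_k^{-2})v$, and \eqref{eq:rec} gives
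\[
 \pi_{k+1}\le\pi_k+3v(z_{k+1}-z_k)\le\Bigl(1-\frac1{2z_k^2}\Bigr)v\le v-2.
\]
So there is a class $M_\ell$ with $\ell\le k$ on whose machines every job of $J_{k+1}$ takes time at most~$1$. By the choice of the~$m_\ell$, every job can be given such a machine for itself.
\end{proof}

\begin{lemma}\label{lem:growth}
There is a constant $C_1$ with $v_k\le C_1\Phi(z_k)$ for all~$k$.
\end{lemma}

\begin{proof}
Following the maximizing indices in~\eqref{eq:rec} from~$k$ down to~$0$, we obtain a subsequence $1=y_0<\dots<y_N=z_k$ of $(z_\ell)$. Let $t_i=y_{i+1}-y_i$. Since $\ln(\nu_\ell/x_\ell)\le\omega(z_\ell)/z_\ell+O(z_\ell^{-2})$ for $\ell\ge1$,
\[
 \ln v_k\le O(1)+\sum_{i<N}\Bigl(\ln t_i+\frac{\omega(y_i)}{y_i}+O(y_i^{-2})\Bigr).
\]
Let $Y$ be a constant to be fixed below. Only $O(1)$ terms have $y_i<Y$, and each of them is at most $t_i/e+O(1)$. We apply Lemma~\ref{lem:saw} to the rest of the sequence and obtain
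\[
 \ln v_k\le O(1)+\frac{z_k}e+\frac{\ln z_k}{2e}+\sum_{i<N:\,y_i\ge Y}\Bigl(\ln t_i-\frac{t_i}e+C|t_i-e|\,y_i^{-2/3}+Cy_i^{-2}\Bigr),
\]
where the constant~$C$ does not depend on~$Y$. The function $t/e-\ln t$ has positive second derivative and attains its minimum~$0$ at $t=e$. Hence it is at least $c\min\{|t-e|,(t-e)^2\}$ for some constant $c>0$. Fix $Y$ with $2CY^{-2/3}\le c$. Then the terms with $|t_i-e|\ge1$ are nonpositive. Each other term is at most $C^2y_i^{-4/3}/(4c)+Cy_i^{-2}$. The corresponding points~$y_i$ are more than~$1$ apart, so these terms add up to $O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lex-lb}]
We may assume that $\phi$ is large. Let $K$ be the largest index with $C_1\Phi(z_K)\le\phi$. Then $v_k\le\phi$ for all $k\le K$, and $\pi_k+1\le\phi$ by the proof of Lemma~\ref{lem:eq}. Give the machines of~$M_k$ the speed $v_k/\phi$, and draw the jobs of~$J_k$ uniformly from $[\pi_k/\phi,(\pi_k+1)/\phi]$. This instance is $\phi$-smooth. By Lemma~\ref{lem:eq}, every realization satisfies $\rho_{\Lex}\ge x_K\ge\Phi^{-1}(\phi/C_1)-2$. The claim follows from~\eqref{eq:Phi}.
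\end{proof}

\subsection{Smoothed Speeds}\label{sec:speeds}

We say that an instance has \emph{$\phi$-smooth speeds} if the speeds are independent random variables in $[0,1]$ with densities at most~$\phi$, while all other data are arbitrary.

\begin{theorem}\label{thm:speeds}
Let $\phi\ge2$. Over all instances with unrestricted machines and $\phi$-smooth speeds, the supremum of $\E[\rho_{\Lex}]$ is $e\ln\phi-\frac12\ln\ln\phi+O(1)$. The supremum of $\E[\rho_{\NL}]$ is at most $1+G(2\phi)$, and hence it is $(e+o(1))\ln\phi$.
\end{theorem}

\begin{proof}
We have $\Lambda\le(m-1)/S$. So the proof of Theorem~\ref{thm:ub} applies with $m$ and~$S$ in place of $n$ and~$Q$. For the lower bound, modify the instance of Theorem~\ref{thm:lex-lb}: give the jobs of~$J_k$ the size $\pi_k/\phi$, and draw the speeds in~$M_k$ uniformly from $[(v_k-1)/\phi,v_k/\phi]$. Lemma~\ref{lem:eq} covers this case as well.
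\end{proof}

The speeds in this instance are within a factor~$\phi$ of each other, and $\Lambda$ never exceeds the ratio of the largest to the smallest speed. With Lemma~\ref{lem:lex} we obtain a worst-case result.

\begin{cor}\label{cor:ratio}
On arbitrarily many related machines whose speeds differ by a factor of at most $s\ge2$, the pure price of anarchy is $e\ln s-\frac12\ln\ln s+O(1)$.
\end{cor}

\section{Restricted Machines}\label{sec:res}

\subsection{Lex-jump Optimal Schedules on Restricted Related Machines}

For every $\phi\ge8$, Brunsch et al.~\cite[Section~3.2]{BRRV} construct $\phi$-smooth instances with restricted identical machines and $\E[\rho_{\Lex}]=\Omega(\log m/\log\log m)$. Different speeds raise the worst-case ratio to $\Omega(m)$~\cite{GLMM}. We show that this increase does not survive smoothing.

\begin{theorem}
Every $\phi$-smooth instance with restricted related machines and $m\phi\ge16$ satisfies
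\[
 \E[\rho_{\Lex}]=O\Bigl(\frac{\log(m\phi)}{\log\log(m\phi)}\Bigr).
\]
\end{theorem}

\begin{proof}
Fix a realization and a lex-jump optimal schedule with makespan~$R$, and scale the speeds so that $\copt=1$. Let $W(x)$ be the total speed of the machines with load at least~$x$. The jobs on these machines have total size at least $xW(x)$. If an optimal schedule puts such a job~$j$ on machine~$i$, then $L_i\ge x-p_j/s_i\ge x-\min\{1,1/s_i\}$. Whenever $W(x)>0$, it follows that
\[
 W(x-1)\ge xW(x)\qquad\text{and}\qquad W\Bigl(x-\frac m{W(x)}\Bigr)\ge(x-1)W(x).
\]
The first inequality is the usual one from the worst-case analysis~\cite{CV,AART,RRSV}. The second holds because the optimal schedule puts a total size of at most $W(x)$ on the machines with speed at most $W(x)/m$.

If $W(5)\ge m$, the second inequality gives $W(3+2^{1-k})\ge2^km$ for all $k\ge0$ by induction. This is impossible, so $W(5)<m$. The first inequality now yields $W(k)<120m/k!$ for all integers $k\ge5$.

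Before the sizes are drawn, choose for every job~$j$ a fastest machine $g(j)\in\mathcal M_j$, and for every machine~$i$ in the image of~$g$ choose one job~$j_i$ with $g(j_i)=i$. Let $\mu$ be the smallest size of these at most $m$ jobs. Since $\copt=1$, every job satisfies $p_j\le s_{g(j)}$. In particular, all machines in the image of~$g$ have speed at least~$\mu$. For a job~$j$ on a critical machine we get $L_{g(j)}\ge R-1$, and so $W(R-1)\ge\mu$. Hence, for $k\ge5$,
\[
 \Prob[\rho_{\Lex}\ge k+1]\le\Prob\Bigl[\mu<\frac{120m}{k!}\Bigr]\le\frac{120m^2\phi}{k!}.
\]
The right-hand side drops below~$1$ for some $k=O(\log(m\phi)/\log\log(m\phi))$ and decays at least geometrically from there on.
\end{proof}

\subsection{Smoothed Speeds on Restricted Machines}

Theorem~\ref{thm:speeds} does not extend to restricted machines. Since list schedules are near list schedules, the next result refutes the conjecture of~\cite[Section~4]{BRRV} in its literal form.

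\begin{theorem}
There are instances with arbitrarily many restricted machines and $2$-smooth speeds for which $\rho_{\List}=\Omega(\log m/\log\log m)$ almost surely.
\end{theorem}

\begin{proof}
The machines are the nodes of a complete $(2K+3)$-ary tree of height~$K$, and their speeds are uniform on $[1/2,1]$. Every edge is a job that may use its two endpoints. Among the edges from a node to its children, one has size~$1$ and the others have size~$1/4$. In addition, every leaf has a job of size~$1$ that may use only this leaf. Assigning every edge to its lower endpoint shows $\copt\le4$.

The list begins with the additional jobs of the leaves. We then treat the inner nodes by increasing height, and we show that a node of height~$k$ receives load at least $1+k/2$. When its turn comes, the node is empty and its children have load at least $\ell=(k+1)/2\ge1$. Let $s$ be its speed, and let $\nu$ be the largest integer with $(\nu/4+1)/s\le\ell+1$. Then $0\le\nu\le4\ell\le2K+2$. Of the edges to its children, we list $\nu$ small ones and then the large one. On the node the small jobs finish by time~$\ell$ and the large job by time $\ell+1$. On a child each of them would almost surely finish later. So the node receives them all, and by the maximality of~$\nu$ its load exceeds $\ell+1/2=1+k/2$.

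We append the unused jobs to the list. The ratio is at least $K/8$, and $m\le(2K+3)^{K+1}$.
\end{proof}

\section{Concluding Remarks}

On unrestricted related machines, the smoothed performance guarantee of jump is now known exactly, and those of list scheduling and lex-jump are known up to additive constants. We have not determined these two constants. For list scheduling the remaining gap is at most~$2$. Our lower bound places most jobs on machines of load~$1$, and a better one may require a greedy counterpart of the packing in Theorem~\ref{thm:jump-lb}.

Our instances use very many machines. For lex-jump some such growth is unavoidable, since by~\cite{CV} a ratio of order $\log\phi$ requires $m$ to be superpolynomial in~$\phi$. It would be interesting to find sharp bounds in terms of $\phi$ and~$m$ together.

\begin{thebibliography}{99}\small
\bibitem{AAFPW} J.~Aspnes, Y.~Azar, A.~Fiat, S.~Plotkin, and O.~Waarts. On-line routing of virtual circuits with applications to load balancing and machine scheduling. \emph{J. ACM} 44:486--504, 1997.
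\bibitem{AART} B.~Awerbuch, Y.~Azar, Y.~Richter, and D.~Tsur. Tradeoffs in worst-case equilibria. \emph{Theoret. Comput. Sci.} 361:200--209, 2006.
\bibitem{BV} R.~Beier and B.~V\"ocking. Random knapsack in expected polynomial time. \emph{J. Comput. System Sci.} 69:306--329, 2004.
\bibitem{BRRV} T.~Brunsch, H.~R\"oglin, C.~Rutten, and T.~Vredeveld. Smoothed performance guarantees for local search. \emph{Math. Program.} 146:185--218, 2014. arXiv:1105.2686.
\bibitem{CFWZ} F.-L.~Chen, H.-L.~Fu, Y.~Wang, and J.~Zhou. Partition of a set of integers into subsets with prescribed sums. \emph{Taiwanese J. Math.} 9:629--638, 2005.
\bibitem{CS} Y.~Cho and S.~Sahni. Bounds for list schedules on uniform processors. \emph{SIAM J. Comput.} 9:91--103, 1980.
\bibitem{CV} A.~Czumaj and B.~V\"ocking. Tight bounds for worst-case equilibria. \emph{ACM Trans. Algorithms} 3(1), 2007.
\bibitem{EvS} L.~Epstein and R.~van Stee. The price of anarchy on uniformly related machines revisited. \emph{Inform. and Comput.} 212:37--54, 2012.
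\bibitem{FS} S.~P. Fekete and J.~Schepers. New classes of fast lower bounds for bin packing problems. \emph{Math. Program.} 91:11--31, 2001.
\bibitem{GLMM} M.~Gairing, T.~L\"ucking, M.~Mavronicolas, and B.~Monien. The price of anarchy for restricted parallel links. \emph{Parallel Process. Lett.} 16:117--131, 2006.
\bibitem{KN} L.~Kuipers and H.~Niederreiter. \emph{Uniform Distribution of Sequences}. Wiley, 1974.
\bibitem{MZZ} K.~Ma, H.~Zhou, and J.~Zhou. On the ascending star subgraph decomposition of star forests. \emph{Combinatorica} 14:307--320, 1994.
\bibitem{RRSV} C.~Rutten, D.~Recalde, P.~Schuurman, and T.~Vredeveld. Performance guarantees of jump neighborhoods on restricted related parallel machines. \emph{Oper. Res. Lett.} 40:287--291, 2012.
\bibitem{ST} D.~A. Spielman and S.-H. Teng. Smoothed analysis of algorithms: Why the simplex algorithm usually takes polynomial time. \emph{J. ACM} 51:385--463, 2004.
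\bibitem{Z} L.~Zhang. The price of anarchy in scheduling games under mixed SPT--LPT coordination mechanisms: Exact and speed-dependent bounds. arXiv:2612.13182, 2026.
\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:saw}}\label{app:saw}

Let $Z=1+\sum_{i<N}|t_i-e|\,y_i^{-2/3}$. The points $y_i$ with $t_i\ge1$ are at least~$1$ apart, and all other indices have $|t_i-e|>1$. Hence
\begin{equation}\label{eq:sum}
 \sum_{i<N}y_i^{-7/6}=O(Z).
\end{equation}
Since $|e/y_i-\ln(y_{i+1}/y_i)|\le e^2/(2y_i^2)+|t_i-e|/y_i$, it suffices to prove that the terms $\psi_i=(\omega(y_i)-\frac12)/y_i$ satisfy $|\sum_{i<N}\psi_i|=O(Z)$.

In Euler's continued fraction $e=[2;1,2,1,1,4,1,1,6,\dots]$, the $k$-th partial quotient is at most~$k$ for $k\ge1$. So the denominators of the convergents satisfy $q_{k+1}\le(k+2)q_k\le3q_k^2$. For $X\ge1$, the last convergent $p/q$ with $q\le X^{1/3}$ therefore has
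\[
 \tfrac12X^{1/6}\le q\le X^{1/3},\qquad|e-p/q|\le q^{-2},\qquad\gcd(p,q)=1.
\]
We cut $\{0,\dots,N-1\}$ into blocks from left to right. A block that starts at index~$i$ has length~$q$, where $q$ belongs to $X=y_i$. The last block may be shorter.

Every block contributes at most $q/X\le X^{-2/3}$ in absolute value. This takes care of the last block. It also takes care of the blocks that contain an index~$\ell$ with $|t_\ell-e|\ge1$. Indeed, the first such index has $y_\ell\le X+4q\le5X$, so $X^{-2/3}=O(|t_\ell-e|\,y_\ell^{-2/3})$.

In any other block all points lie in $[X,X+4q]\subseteq[X,5X]$. Let $\Delta$ be the sum of $|t_\ell-e|$ over the block, and let $\delta=\Delta+1/q$. Then $|y_{i+\ell}-X-\ell p/q|\le\delta$ for $0\le\ell<q$. As $\omega(x)+x$ is nondecreasing,
\[
 \omega(X-\delta+\ell p/q)-2\delta\le\omega(y_{i+\ell})\le\omega(X+\delta+\ell p/q)+2\delta.
\]
For every real~$z$, the $q$ values $\omega(z+\ell p/q)$ are $\xi,\xi+1/q,\dots,\xi+(q-1)/q$ in some order, where $\xi\in(0,1/q]$. So their sum is within $\frac12$ of $q/2$. Moreover, $|1/y_{i+\ell}-1/X|\le4q/X^2$. Altogether,
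\[
 \Bigl|\sum_{\ell<q}\psi_{i+\ell}\Bigr|\le\frac{5/2+2q\Delta}X+\frac{2q^2}{X^2}=O\bigl(qX^{-7/6}+\Delta X^{-2/3}\bigr).
\]
By~\eqref{eq:sum} and the definition of~$Z$, these bounds add up to $O(Z)$.\qed

\section{Order statistics and prescribed sums}

\begin{lemma}\label{lem:order}
Draw $\nu$ numbers independently and uniformly from $[0,a]$, and let $d\ge\nu^{2/3}$. With probability $1-o(1)$ as $\nu\to\infty$, the $\ell$-th smallest number lies in $[(\ell-d)a/\nu,(\ell+d)a/\nu]$ for all~$\ell$.
\end{lemma}

\begin{proof}
If the claim fails for some~$\ell$, then the number of samples below one of the two endpoints deviates from its mean by at least~$d$. By Hoeffding's inequality and a union bound, this has probability $O(\nu e^{-2d^2/\nu})=o(1)$.
\end{proof}

The following theorem is due to Ma, Zhou, and Zhou~\cite{MZZ}. A slightly stronger version is proved in~\cite{CFWZ}.

\begin{theorem}\label{thm:mzz}
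Let $d_1,\dots,d_k\ge\nu\ge1$ be integers with $d_1+\dots+d_k=\nu(\nu+1)/2$. Then $\{1,\dots,\nu\}$ can be partitioned into $k$ sets whose sums are $d_1,\dots,d_k$.
\end{theorem}

\end{document}
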